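\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathcal{B}_p}
\newcommand{\Ap}{\mathcal{A}_{\mathrm{pin}}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\Tan}{\mathcal{T}_\theta}
\newcommand{\n}{\mathbf{n}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bt}{\bar\theta}
\newcommand{\bg}{\bar\gamma}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp stability of pinned $p$-elasticae]{Sharp quantitative and dynamical stability of pinned $p$-elasticae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $p\in(1,\infty)$ we find the optimal modulus of stability of every local minimizer of the $p$-bending energy among pinned planar curves. When two flat-core loops are in contact, a new transition occurs at $p=\frac{5+\sqrt{17}}{2}$, with a logarithmic loss at this value. We also prove that a pinned $p$-elastica is Lyapunov stable under gradient flows if and only if it is a local minimizer. Convergence is exponential without contact, and has the optimal rate $t^{-(p-2)/(p+2)}$ with contact.
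\end{abstract}

\maketitle

\section{Introduction}

A degenerate energy may have a continuum of local minimizers. One then wants to know how fast the energy grows away from them, and whether an evolution that starts near one of them stays there. We answer both questions for pinned planar $p$-elasticae.

Fix $p\in(1,\infty)$, $L>0$ and $P_0,P_1\in\R^2$ with $|P_1-P_0|<L$. We study the $p$-bending energy $\B[\gamma]=\int_0^L|k|^p\,ds$, where $k$ is the signed curvature, on
\[
\Ap:=\{\gamma\in W^{2,p}(0,L;\R^2)\mid |\gamma'|\equiv1,\ \gamma(0)=P_0,\ \gamma(L)=P_1\}
\]
with the $W^{2,p}$-metric. Its critical points are the \emph{pinned $p$-elasticae}, and we denote their set by $\Cr$. Local minimizers are called \emph{stable}.

If $p>2$ and $|P_1-P_0|\ge\frac{L}{p-1}$, then $\Cr$ contains \emph{flat-core} curves \cite{Wat,MYpin}, made of congruent loops joined by straight segments. Two consecutive loops are in \emph{contact} if the segment between them has length zero. A flat-core curve is \emph{quasi-alternating} if it begins and ends with segments of positive length, and any two loops in contact turn in the same direction. It is \emph{alternating} if in addition it has no contact. Miura and Yoshizawa \cite{MYvar} discovered that alternating curves are stable. For $p>2$ and $|P_1-P_0|>\frac{L}{p-1}$ this yields uncountably many local minimizers with unbounded energy. They later completed the classification.

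\begin{theorem}[{\cite[Corollary 1.2]{MYflat}, building on \cite{MYrig,MYvar}}]\label{thm:known}
A pinned planar $p$-elastica is stable if and only if it is a global minimizer or a quasi-alternating flat-core curve.
\end{theorem}

This statement is qualitative, and it does not imply dynamical stability. The loops can slide at no cost until one reaches an endpoint, where the curve is unstable, so there is no energy barrier. Even for smooth functions on $\R^2$, a non-strict local minimizer can be Lyapunov unstable for the gradient flow \cite{AK}.

Our first result gives the optimal quantitative form of stability. Set
\[
m:=\frac{3p-2}{p-2}\quad(p>2),\qquad p_*:=\frac{5+\sqrt{17}}2\approx4.56,
\]
so that $m>3$, and $m>p$ exactly when $p<p_*$. Given a stable curve $\bg$, write $\Delta[\gamma]:=\B[\gamma]-\B[\bg]$. For small $t\ge0$ let
\[
\Phi(t):=\begin{cases}
t^{1/m}&\text{if $\bg$ has a contact and $p<p_*$},\\
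(t|\log t|)^{1/p}&\text{if $\bg$ has a contact and $p=p_*$},\\
t^{1/\max\{2,p\}}&\text{in all other cases.}
\end{cases}
\]

\begin{theorem}\label{thm:quant}
Let $p\in(1,\infty)$ and let $\bg\in\Cr$ be stable. There is $C>0$ such that all $\gamma\in\Ap$ in a neighborhood of $\bg$ satisfy
\[
\dist_{W^{2,p}}(\gamma,\Cr)\le C\,\Phi(\Delta[\gamma]).
\]
The modulus is optimal for every such $\bg$: there are $c>0$ and $\gamma_n\to\bg$ in $\Ap$ with $\dist_{W^{2,p}}(\gamma_n,\Cr)\ge c\,\Phi(\Delta[\gamma_n])>0$.
\end{theorem}

We turn to dynamics. Let $\theta$ be the tangential angle of $\gamma$, and put $\n(\theta):=(-\sin\theta,\cos\theta)$. Let $X:=W^{1,p}(0,L)$, with norm $\|\zeta\|_X:=\|\zeta\|_2+\|\zeta'\|_p$. The admissible first-order variations of $\theta$ form the space
\[
\Tan:=\Big\{\zeta\in X\ \Big|\ \int_0^L\zeta\,\n(\theta)\,ds=0\Big\}.
\]
Let $g[\gamma]$ and $g_2[\gamma]$ be the norms of the first variation $D\B(\theta)|_{\Tan}$ with respect to $\|\cdot\|_X$ and $\|\cdot\|_2$. Thus $g\le g_2\le\infty$ and $\Cr=\{g=0\}$.

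Fix $a>0$. A continuous curve $[0,\infty)\ni t\mapsto\gamma_t\in\Ap$ is a \emph{descent} if $t\mapsto\gamma_t\in L^2$ and $t\mapsto\B[\gamma_t]$ are locally absolutely continuous and
\begin{equation}\label{eq:descent}
-\frac{d}{dt}\B[\gamma_t]\ge a\big(\|\partial_t\gamma_t\|_2^2+g[\gamma_t]^2\big)\quad\text{for a.e. }t.
\end{equation}
It is \emph{parabolic} if \eqref{eq:descent} holds with $g_2$ in place of $g$. The two basic examples are the $L^2$-gradient flow of $\theta$ (second order) and, for $p\ge2$, the $L^2$-gradient flow of $\gamma$ in $\Ap$ (fourth order). Both exist globally from every initial curve and are parabolic descents; see Appendix~\ref{app}.

\begin{theorem}\label{thm:dyn}
Let $p\in(1,\infty)$ and $\bg\in\Cr$.
\begin{itemize}
\item[(i)] If $\bg$ is stable, then for every neighborhood $\mathcal U$ of $\bg$ there is a neighborhood $\mathcal V$ such that every descent starting in $\mathcal V$ stays in $\mathcal U$. It converges in $W^{2,p}$ to a stable curve $\gamma_\infty$ with $\B[\gamma_\infty]=\B[\bg]$.
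\item[(ii)] If $\bg$ is not stable, then it has a neighborhood $\mathcal U$ such that every descent with $\B[\gamma_0]<\B[\bg]$ lies outside $\mathcal U$ for all large $t$. Such initial curves exist arbitrarily close to $\bg$.
\end{itemize}
\end{theorem}

In particular, each of the local minimizers found in \cite{MYvar} is Lyapunov stable. The speed of convergence detects contact.

\begin{theorem}\label{thm:rate}
Let $\bg$ be stable, and let $\gamma_t$ be a parabolic descent starting sufficiently close to $\bg$.
\begin{itemize}
\item[(i)] If $\bg$ has no contact, then $\|\gamma_t-\gamma_\infty\|_2\le C\exp(-ct)$.
\item[(ii)] If $\bg$ has a contact, then $\|\gamma_t-\gamma_\infty\|_2\le Ct^{-\frac{p-2}{p+2}}$. Moreover, there is an open set $\mathcal O\subset\Ap$ with $\bg$ in its closure such that, if $\gamma_0\in\mathcal O$, then $\|\gamma_t-\gamma_\infty\|_2\ge ct^{-\frac{p-2}{p+2}}$ for all large $t$.
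\end{itemize}
\end{theorem}

The plane is the natural setting here, since all flat-core curves are unstable in higher dimensions \cite{MYflat}. For $p=2$, flows of inextensible open curves are studied in \cite{LLS,Oel}. For $p\ne2$, see \cite{NP,OPW,OW} for existence results for related flows. The \L ojasiewicz--Simon inequalities for elastic curves in \cite{DPS,Poz} use analyticity of the energy and the Fredholm property of the second variation, and both fail at a flat core. The exponent $\max\{2,p\}$ is familiar from Figalli and Zhang's stability theorem for the Sobolev inequality \cite{FZ}. To our knowledge, the exponents $m$ and $p_*$ are new.

The idea of the proof is as follows. As in \cite{MYvar}, we cut a competitor at the tops of its loops. We compare it with a piecewise exact solution having the same tops, in the manner of Carr and Pego's layered states \cite{CP}. The remainder is controlled by a weighted quantity $Q$ through a compactness argument modeled on \cite{BE,FZ}. Pushing two loops into each other by a distance $\delta$ costs energy of order $\delta^m$, and we obtain $\Delta\asymp Q+\delta^m$. Translation of a loop is differentiable in $W^{2,p}$ only for $p<p_*$, which causes the transition. The same splitting into fast and slow parts, cf.\ \cite{OR}, gives lower bounds for $g$ and $g_2$. The key test function is a translation mode cut off at distance $\delta$ from the ends of a loop. Dynamical stability then follows by the argument of \L ojasiewicz and Simon \cite{Sim}.

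Section~\ref{sec:pre} collects notation and known facts, and Section~\ref{sec:over} constructs the overlapping loops. Theorem~\ref{thm:quant} is proved in Section~\ref{sec:quant}, and Theorems~\ref{thm:dyn} and~\ref{thm:rate} in Section~\ref{sec:dyn}.

\section{Preliminary}\label{sec:pre}

We take $P_0=0$ and $P_1=\ell e_1$ with $0\le\ell<L$. Constants $c,C>0$ may depend on $p$, $\bg$ and $a$, and $\asymp$ denotes two-sided comparability.

\subsection{Tangential angles}
We identify a curve with its tangential angle. Locally this is a bi-Lipschitz identification of $\Ap$ with
\[
\{\theta\in X\mid G(\theta)=\ell e_1\},\qquad G(\theta):=\int_0^L(\cos\theta,\sin\theta)\,ds,
\]
and $\B(\theta)=\int|\theta'|^p$. We have $DG(\theta)\zeta=\int\zeta\,\n(\theta)$, and the first-order Taylor remainder of $G$ in a direction $v$ is $O(\|v\|_2^2)$.

Every $\bt\in\Ap$ is nonconstant. Hence $DG(\bt)$ is bijective on some two-dimensional space $S\subset C_c^\infty(0,L)$, which can be supported in any interval where $\bt$ is nonconstant. If $u\in X$ is uniformly close to $\bt$ and $\zeta\in X$, then the inverse function theorem and linear algebra give $\phi,\phi_\zeta\in S$ with
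\begin{align}
u+\phi&\in\Ap,& \|\phi\|_{C^1}&\le C|G(u)-\ell e_1|,\label{eq:corr}\\
DG(u)(\zeta-\phi_\zeta)&=0,& \|\phi_\zeta\|_{C^1}&\le C|DG(u)\zeta|.\label{eq:proj}
\end{align}
We call $u+\phi$ the \emph{correction} of $u$.

\begin{lemma}\label{lem:cpt}
A sequence $\gamma_n\in\Ap$ of bounded energy has a subsequence converging to some $\gamma\in\Ap$ weakly in $W^{2,p}$ and in $C^1$. The convergence is strong if $\limsup\B[\gamma_n]\le\B[\gamma]$. It is also strong if $g[\gamma_n]\to0$, and then $\gamma\in\Cr$.
\end{lemma}

\begin{proof}
The first two claims follow from compact embedding and the uniform convexity of $L^p$. For the last one, put $v_n=\theta_n-\theta$. Convexity and \eqref{eq:proj} give
\[
\B(\theta_n)-\B(\theta)\le D\B(\theta_n)v_n\le Cg[\gamma_n]+C\|v_n\|_2\to0.
\]
Applying \eqref{eq:proj} to a fixed $\zeta\in\Tan$ and passing to the limit gives $D\B(\theta)\zeta=0$.
\end{proof}

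\subsection{Pinned $p$-elasticae}
We use the classification in \cite[Theorems 1.1 and 1.4]{MYpin} in the following form. The differential equations restate the explicit formulae recalled in \cite[Section 2]{MYvar}.

\begin{proposition}\label{prop:class}
\begin{itemize}
\item[(i)] The values of $\B$ on $\Cr$ form at most two sequences of the form $(bn^p)_{n\ge1}$ with $b>0$.
\item[(ii)] After a similarity, the angle $\bt$ of a global minimizer increases strictly from $-\alpha$ to $\alpha$, where $\alpha\in(0,\pi)$, and $|\bt'|^p=W(\bt)$ with $W(z):=\cos z-\cos\alpha$. We call this curve the \emph{arc}.
\item[(iii)] After a similarity, the angle $\bt$ of a flat-core curve satisfies $\bt(0)=0$ and $|\bt'|^p=W(\bt)$ with $W(z):=1-\cos z$. Put $K:=\int_0^\pi W^{-1/p}dz<\infty$. There are disjoint intervals $(\bar x_j-K,\bar x_j+K)\subset(0,L)$, $\bar x_1<\dots<\bar x_N$, on which $\bt$ changes strictly monotonically by $2\pi\sigma_j$ with $\sigma_j=\pm1$. Elsewhere $\bt$ is locally constant, with values in $2\pi\mathbf Z$.
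\end{itemize}
\end{proposition}

From now on, except in the proof of Theorem~\ref{thm:dyn}(ii) and in the appendix, $\bg$ is the arc or a quasi-alternating curve, normalized as above. Let $\Omega:=\{\bt'\neq0\}$. We take $S$ supported in a compact subinterval of $\Omega$ containing no $\bar x_j$. Define
\[
E(\theta):=\int_0^L\big(|\theta'|^p+(p-1)W(\theta)\big)\,ds .
\]
The difference $E-\B$ is constant on $\Ap$. On $\Omega$ we have $p|\bt'|^{p-2}\bt''=W'(\bt)$. Since $\bt'$ is continuous and vanishes at $0$ and $L$, it follows that $DE(\bt)=0$ on all of $X$.

For $u,v,\zeta\in X$,
\begin{equation}\label{eq:diff}
\big(DE(u+v)-DE(u)\big)\zeta=(p-1)\int_0^L(pAv'\zeta'+Vv\zeta)\,ds,
\end{equation}
where
\[
A:=\int_0^1|u'+tv'|^{p-2}dt\asymp(|u'|+|v'|)^{p-2},\qquad V:=\int_0^1W''(u+tv)\,dt.
\]
Accordingly we set
\[
Q_u(v):=\int_0^L\big((|u'|+|v'|)^{p-2}|v'|^2+v^2\big)\,ds.
\]
For $u,v$ in a bounded subset of $X$, using H\"older's inequality if $p<2$, we have
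\begin{equation}\label{eq:Qnorm}
\|v\|_2^2\le Q_u(v),\qquad\|v\|_X^{\max\{2,p\}}\le CQ_u(v).
\end{equation}

\section{Overlapping loops}\label{sec:over}

In this section $\bg$ is quasi-alternating. Put $\nu:=\frac2{p-2}$, so that $m-1=p\nu=2(\nu+1)$.

\subsection{Construction and energy}
For $\ep\ge0$ let $T(\ep):=\int_0^\pi(W+\ep)^{-1/p}dz$. Let $U_\ep:[0,T(\ep)]\to[0,\pi]$ be the inverse of
\[
z\mapsto\int_0^z\big(W(\pi+z')+\ep\big)^{-1/p}dz',
\]
extended by $\pi$ on $[T(\ep),\infty)$. Thus $\pi+U_0$ is half of a loop. Since $W(z)\asymp z^2$ on $[0,\pi]$, for $r=K-s\in(0,K]$ we have
\begin{equation}\label{eq:profile}
\pi-U_0(s)\asymp r^{\nu+1},\qquad U_0'(s)\asymp r^\nu,\qquad 0\le-U_0''(s)\le Cr^{\nu-1},
\end{equation}
and $-U_0''\asymp r^{\nu-1}$ for $r\le K/2$. The function $T$ is continuous and strictly decreasing. For small $\ep$,
\begin{equation}\label{eq:T}
K-T(\ep)\asymp\int_0^\pi z^{-2/p}\min\{1,\ep/z^2\}\,dz\asymp\ep^{\frac12-\frac1p}=\ep^{\frac1{m-1}}.
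\end{equation}

For $x\in\R^N$ near $\bar x$ define the \emph{overlaps}
\[
\delta_j:=\Big(K-\frac{x_{j+1}-x_j}2\Big)_+\quad(1\le j<N),\qquad\delta_0=\delta_N:=0,
\]
and define $\ep_j\ge0$ by $T(\ep_j)=K-\delta_j$. Put $\delta=\delta(x):=\max\delta_j$ and $\ep:=\max\ep_j$. By \eqref{eq:T},
\begin{equation}\label{eq:epdelta}
\ep\asymp\delta^{m-1},\qquad\delta\asymp\ep^{\frac12-\frac1p}.
\end{equation}
Note that $\delta_j>0$ can occur only at a contact of $\bg$, where $\sigma_j=\sigma_{j+1}$. Set
\[
u_x(s):=\sum_{j=1}^N\sigma_j\Big(\pi+U_{\ep_j}\big((s-x_j)_+\big)-U_{\ep_{j-1}}\big((x_j-s)_+\big)\Big).
\]
The $j$-th term varies only on $J_j:=(x_j-K+\delta_{j-1},\,x_j+K-\delta_j)$. These intervals are disjoint and lie in $(0,L)$. We have $u_{\bar x}=\bt$ and $u_x(x_j)=\bt(\bar x_j)$, and $u_x\to\bt$ in $W^{1,\infty}$ as $x\to\bar x$.

\begin{lemma}\label{lem:energy}
For $x$ near $\bar x$ and $\zeta\in X$,
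\begin{equation}\label{eq:force}
DE(u_x)\zeta=p\sum_{j=1}^N\sigma_j\big((2+\ep_{j-1})^{1-\frac1p}-(2+\ep_j)^{1-\frac1p}\big)\zeta(x_j).
\end{equation}
Moreover, $E(u_x)-E(\bt)\asymp\delta^m$ and $|G(u_x)-\ell e_1|\le C\ep$. In particular, $u_x\in\Cr$ if $\delta(x)=0$.
\end{lemma}

\begin{proof}
Put $x_0=0$, $x_{N+1}=L$ and $u=u_x$. On $(x_j,x_{j+1})$ we have $|u'|^p=W(u)+\ep_j$. The derivative $u'$ is continuous there, because $\sigma_j=\sigma_{j+1}$ whenever $\ep_j>0$. Hence $p(|u'|^{p-2}u')'=(p-1)W'(u)$ on this interval. Integration by parts gives \eqref{eq:force}.

The segments contribute nothing to $E$. A half loop with parameter $\ep_j$ contributes $p\int_0^\pi(W+\ep_j)^{1-1/p}dz-(p-1)\ep_jT(\ep_j)$. This exceeds its value at $\ep_j=0$ by
\[
(p-1)\int_0^{\ep_j}\big(T(t)-T(\ep_j)\big)\,dt\asymp\ep_j\delta_j\asymp\delta_j^m.
\]
Here we used $T(t)-T(\ep_j)\ge\delta_j/2$ for $t\le c\ep_j$, which follows from \eqref{eq:T}.

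The same half loop contributes $\int_0^\pi(W+\ep_j)^{1-1/p}dz-\ep_jT(\ep_j)$ to $\int W(u)\,ds$. Therefore $\int\cos u=\ell+O(\ep)$. Finally, \eqref{eq:force} with $\zeta=1$ gives $\int\sin u=O(\ep)$.
\end{proof}

\subsection{Distance from flat-core curves}
If $\bg$ has a contact, then distinguishing $m>p$, $m=p$ and $m<p$ shows that
\begin{equation}\label{eq:rho}
\delta^m+\delta^p\int_\delta^1r^{m-1-p}dr\asymp\Phi(\delta^m)^p,\qquad\delta\le C\Phi(\delta^m).
\end{equation}

\begin{lemma}\label{lem:dist}
For $x$ near $\bar x$ there is $y$ with $\delta(y)=0$ and $\|u_x-u_y\|_X\le C\Phi(\delta^m)$, where $\delta=\delta(x)$.
\end{lemma}

\begin{proof}
Assume $\delta>0$ and take $y_j:=x_j+2\sum_{i<j}\delta_i$. Then $\delta(y)=0$ and $|y-x|\le C\delta$. The inverse functions of $U_{\ep_j}$ and $U_0$ differ by at most $\delta_j$. Thus for each $s$ there is $s^*$, on the corresponding loop or segment of $u_y$, such that
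\[
|s^*-s|\le C\delta,\qquad u_x(s)=u_y(s^*),\qquad0\le|u_x'(s)|^p-|u_y'(s^*)|^p\le\ep,
\]
and the two derivatives do not have opposite signs. In particular, $\|u_x-u_y\|_\infty\le C\delta$.

Let $r$ be the distance from $s$ to the nearest end of a loop of $u_y$, and let $C_1$ be large. Where $r\le C_1\delta$, both $u_x'(s)$ and $u_y'(s)$ are $O(\delta^\nu)$, by \eqref{eq:profile} and \eqref{eq:epdelta}. Where $r>C_1\delta$, either both vanish, or
\[
|u_x'(s)-u_y'(s)|\le C\delta r^{\nu-1}+C\ep r^{\nu(1-p)}\le C\delta r^{\nu-1}.
\]
The last step uses $\ep\le C\delta^{p\nu}$ and $p\nu>1$. Integrating the $p$-th power and using \eqref{eq:rho} proves the lemma.
\end{proof}

\section{Quantitative stability}\label{sec:quant}

\subsection{Coercivity}
We begin with the formal second variation
\[
I(w):=\int_\Omega p|\bt'|^{p-2}|w'|^2ds+\int_0^LW''(\bt)w^2ds .
\]

\begin{lemma}\label{lem:linear}
Let $0\ne w\in L^2(0,L)\cap W^{1,1}_{\rm loc}(\Omega)$ with $\int_\Omega|\bt'|^{p-2}|w'|^2<\infty$. In the flat-core case assume $w(\bar x_j)=0$ for all $j$. For the arc assume $DG(\bt)w=0$, and also $\int w=0$ if $\ell=0$. Then $I(w)>0$.
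\end{lemma}

\begin{proof}
We write $\theta$ for $\bt$, and evaluate $W$ and its derivatives at $\theta$. On $\Omega$ let
\[
H=H_w:=p|\theta'|^{p-2}\theta'w'-W'w=pW\,(w/\theta')'.
\]
Differentiation gives the Picone identity
\begin{equation}\label{eq:picone}
p|\theta'|^{p-2}|w'|^2+W''w^2=\frac{H^2}{pW}+\Big(\frac{W'w^2}{\theta'}\Big)'.
\end{equation}

\textbf{Case 1} (\textsl{Flat-core curves}). At distance $r$ from an end of a loop, \eqref{eq:profile} gives $|W'/\theta'|\le Cr$. Since $w\in L^2$, we have $\liminf_{r\to0}rw^2=0$. Integrating \eqref{eq:picone} over each loop therefore gives
\[
I(w)=\int_\Omega\frac{H^2}{pW}+\int_{(0,L)\setminus\Omega}w^2 .
\]
If this vanishes, then $w=0$ off $\Omega$, and $w/\theta'$ is constant on each loop. The constants are zero because $w(\bar x_j)=0$.

\textbf{Case 2} (\textsl{The arc}). Parametrize by $s\in[-\tau,\tau]$, so that $\theta$ is odd. The even and odd parts of $w$ are $I$-orthogonal and satisfy the constraints separately, so we treat them in turn. Near $\tau$ we have $\theta'\asymp(\tau-s)^{1/(p-1)}$, and hence $\int_s^\tau(\theta')^{2-p}\asymp\theta'(s)$. By the Cauchy--Schwarz inequality, $w$ is continuous up to $\tau$ and
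\begin{equation}\label{eq:end}
(w(s)-w(\tau))^2=o(\theta'(s))\quad\text{as }s\to\tau.
\end{equation}

Let $w$ be even and put $w_0=w-w(\tau)$. Since $\int w\cos\theta=0$ and $\int\cos\theta=\ell$, \eqref{eq:picone} and \eqref{eq:end} give
\[
I(w)=I(w_0)+\ell w(\tau)^2=\int\frac{H_{w_0}^2}{pW}+\ell w(\tau)^2.
\]
If this vanishes, then $w=w(\tau)+b\theta'$ with $b\in\R$ and $\ell w(\tau)=0$. Now $0=\int w\cos\theta=2b\sin\alpha$, so $w$ is constant. The constant is zero, by the extra assumption if $\ell=0$.

Let $w$ be odd. Put $\kappa:=w(\tau)\sin\alpha$ and $\Lambda:=1-\cos\alpha=\max W$. Since
\[
\Big(\frac{\tan(\theta/2)}{\theta'}\Big)'=\frac1{1+\cos\theta}-\frac1p+\frac\Lambda{pW},
\]
the right-hand side of \eqref{eq:picone} equals
\[
\frac{(H-\kappa)^2}{pW}+\frac{\kappa^2}\Lambda\Big(\frac1{1+\cos\theta}-\frac1p\Big)+R',
\]
where
\[
R:=\frac{-w^2\sin\theta+2\kappa w-\kappa^2\Lambda^{-1}\tan(\theta/2)}{\theta'}=\frac{\kappa^2W/\Lambda-(w\sin\theta-\kappa)^2}{\theta'\sin\theta}.
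\]
The first expression gives $R(0)=0$. The second gives $R\to0$ as $s\to\tau$, by \eqref{eq:end} and $\alpha-\theta\asymp W=(\theta')^p$. Integration by parts yields $\int_0^\tau H=p\int_0^\tau w\sin\theta=0$. Using $W\le\Lambda$, we conclude that
\[
\frac12I(w)\ge\frac1\Lambda\int_0^\tau\Big(\frac{H^2}p+\frac{\kappa^2}{1+\cos\theta}\Big)ds .
\]
If the right-hand side vanishes, then $w$ is a multiple of $\theta'$. Being odd, it is zero.
\end{proof}

Call a pair $(u,v)$ \emph{$\eta$-admissible} if $\|v\|_X\le\eta$ and the following holds.
\begin{itemize}
\item In the flat-core case, $u=u_x$ with $|x-\bar x|\le\eta$, and $v(x_j)=0$ for all $j$.
\item For the arc, $u=\bt$ and $|DG(\bt)v|\le\eta\|v\|_2$, and also $\int v=0$ if $\ell=0$.
\end{itemize}
In both cases $DE(u)v=0$, and $(u,tv)$ is $\eta$-admissible for $t\in[0,1]$.

\begin{proposition}\label{prop:coer}
If $\eta$ is small, then all $\eta$-admissible pairs satisfy
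\[
DE(u+v)v\asymp Q_u(v),\qquad E(u+v)-E(u)\asymp Q_u(v).
\]
\end{proposition}

\begin{proof}
For $t\in(0,1)$ the ratio $Q_u(tv)/Q_u(v)$ lies between $t^2$ and $t^p$. So the second estimate follows from the first by integration in $t$. The upper bound in the first is clear from \eqref{eq:diff}.

Suppose that the lower bound fails along $\eta_n$-admissible pairs $(u_n,v_n)$ with $\eta_n\to0$. With $A_n,V_n$ as in \eqref{eq:diff} and $w_n:=v_n/Q_{u_n}(v_n)^{1/2}$, we have
\begin{equation}\label{eq:contra}
\int(A_n|w_n'|^2+w_n^2)\asymp1,\qquad\limsup_{n\to\infty}\int(pA_n|w_n'|^2+V_nw_n^2)\le0.
\end{equation}
Along a subsequence, $w_n\rightharpoonup w$ and $A_n^{1/2}w_n'\rightharpoonup F$ in $L^2$, and $A_n\to|\bt'|^{p-2}$ a.e.\ in $\Omega$. Also $V_n\to W''(\bt)$ uniformly.

Let $J=[0,L]$ for the arc, and let $J$ be any compact subinterval of $\Omega$ in the flat-core case. The functions $A_n^{-1}$ are equi-integrable on $J$. Indeed, for $p\ge2$ they are bounded by $C|u_n'|^{2-p}$, and for $p<2$ they are bounded in $L^{p/(2-p)}$. Hence $A_n^{-1/2}\to|\bt'|^{1-p/2}$ in $L^2(J)$, and $w_n'\rightharpoonup|\bt'|^{1-p/2}F$ in $L^1(J)$. It follows that $w_n\to w$ uniformly on $J$, that $F=|\bt'|^{p/2-1}w'$ on $\Omega$, and that $w$ satisfies the constraints of Lemma~\ref{lem:linear}.

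In the flat-core case $W''(\bt)\ge\frac12$ outside a compact subset of $\Omega$. Thus in both cases weak lower semicontinuity and \eqref{eq:contra} give $I(w)\le0$, so $w=0$. But then
\[
\int(pA_n|w_n'|^2+V_nw_n^2)\ge c\int(A_n|w_n'|^2+w_n^2)-o(1),
\]
which contradicts \eqref{eq:contra}.
\end{proof}

Now let $\theta\in\Ap$ be close to $\bt$. We write $\theta=u+v$ with an admissible pair as follows.

In the flat-core case, the intermediate value theorem gives $x_j$ near $\bar x_j$ with $\theta(x_j)=\bt(\bar x_j)$, and we take $u=u_x$. For the arc we take $u=\bt$, noting that $|DG(\bt)v|\le C\|v\|_2^2$. All terms involving $\delta$ or $\ep$ are then read as zero. If $\ell=0$, we first rotate the curve about the origin to achieve $\int v=0$; this changes none of the quantities to be estimated.

Writing $Q:=Q_u(v)$, Lemma~\ref{lem:energy} and Proposition~\ref{prop:coer} give
\begin{equation}\label{eq:normal}
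\Delta[\gamma]\asymp Q+\delta^m.
\end{equation}

\subsection{Gradient inequalities}
Let $\beta:=m$ if $\bg$ has a contact, and $\beta:=2$ otherwise.

\begin{theorem}\label{thm:grad}
There is $c_0>0$ such that all $\gamma\in\Ap$ near $\bg$ with $\Delta=\Delta[\gamma]>0$ satisfy
\[
g[\gamma]\ge c\,\frac{\Delta}{\Phi(\Delta)},\qquad g_2[\gamma]\ge c\,\Delta^{1-1/\beta}.
\]
If $Q\ge c_0\delta^m$, then moreover $g_2[\gamma]\ge c\,\Delta^{1/2}$.
\end{theorem}

\begin{proof}
For $\phi\in S$ we have $DE(u)\phi=0$. Hence \eqref{eq:diff} and the Cauchy--Schwarz inequality give $|DE(\theta)\phi|\le CQ^{1/2}\|\phi\|_{C^1}$. Given $\zeta\in X$, let $\hat\zeta:=\zeta-\phi_\zeta\in\Tan$ as in \eqref{eq:proj}. Since $D\B(\theta)=DE(\theta)$ on $\Tan$,
\begin{equation}\label{eq:test}
|D\B(\theta)\hat\zeta|\ge|DE(\theta)\zeta|-CQ^{1/2}|DG(\theta)\zeta|.
\end{equation}
Also $\|\hat\zeta\|_X\le C\|\zeta\|_X$ and $\|\hat\zeta\|_2\le C\|\zeta\|_2$. We fix $c_0$ in Case 2, and then shrink the neighborhood of $\bg$.

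\textbf{Case 1} ($Q\ge c_0\delta^m$). Here $\Delta\asymp Q$. This case always holds if there is no contact. Take $\zeta=v$. By Lemma~\ref{lem:energy},
\[
|DG(\theta)v|\le|G(\theta)-G(u)|+C\|v\|_2^2\le C(\ep+Q)=o(Q^{1/2}),
\]
because $m-1>m/2$. Proposition~\ref{prop:coer} and \eqref{eq:test} give $|D\B(\theta)\hat v|\ge cQ$. All assertions now follow from \eqref{eq:Qnorm}.

\textbf{Case 2} ($Q<c_0\delta^m$). Here $\Delta\asymp\delta^m\asymp\ep\delta$. Since $\ep_0=0$, there is $j$ with $|\ep_j-\ep_{j-1}|\ge\ep/N$. By symmetry we may assume that $u$ increases from $0$ to $2\pi$ on $J_j$. On each half of $J_j$ we have $(u')^p=W(u)+\ep'$, with $\ep'\in\{\ep_{j-1},\ep_j\}$.

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Set
\[
f:=\chi(W/\ep)\,W^{1/p},\qquad\xi:=f(u)\text{ on }J_j,\qquad\xi:=0\text{ elsewhere}.
\]
On the support of $f$ we have $W\ge\ep$ and $u'\asymp W^{1/p}$, and $|f^{(i)}|\le CW^{1/p-i/2}$ for $i=0,1,2$. In particular, $|f'|\le C/\delta$ by \eqref{eq:epdelta}. By \eqref{eq:force}, $|DE(u)\xi|\ge c\ep$.

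We compare $DE(\theta)\xi$ with $DE(u)\xi$. Integrating by parts and using $v(x_j)=0$, the part of the difference that is linear in $v$ equals $(p-1)\int_{J_j}v\,(\mathcal Lf)(u)\,ds$, where
\[
\mathcal Lf:=-p(W+\ep')f''-(p-1)W'f'+W''f .
\]
For $\ep'=0$ this operator annihilates $W^{1/p}$. Hence $|\mathcal Lf|\le C\ep W^{1/p-1}$ on the support of $f$, and
\[
\int_{J_j}|(\mathcal Lf)(u)|^2ds\le C\ep^2\int_{c\sqrt\ep}^\pi z^{\frac2p-4}dz\le C\ep^{\frac12+\frac1p}\le C\frac\ep\delta .
\]
For the nonlinear part we use the elementary inequality
\[
\big||b+h|^{p-2}(b+h)-b^{p-1}-(p-1)b^{p-2}h\big|\le Cb^{-1}(b+|h|)^{p-2}h^2\qquad(b>0).
\]
Take $b=u'$ and $h=v'$. Since $\xi'=f'(u)u'$, the nonlinear part is at most $CQ\sup|f'|+C\|v\|_2^2\le CQ/\delta$. Altogether, for $c_0$ small enough,
\[
|DE(\theta)\xi|\ge c\ep-C(Q\ep/\delta)^{1/2}-CQ/\delta\ge\tfrac c2\ep.
\]

Next, because $\int_0^{2\pi}\n(z)\,dz=0$,
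\[
|DG(u)\xi|=\Big|\int_0^{2\pi}\big(f\,(W+\ep')^{-1/p}-1\big)\n(z)\,dz\Big|\le C\int_0^\pi\min\{1,\ep/z^2\}\,dz\le C\sqrt\ep .
\]
Thus $|DG(\theta)\xi|\le C\sqrt\ep+C\|v\|_2\le C\sqrt\ep$, and the last term in \eqref{eq:test} is $O(\ep\sqrt\delta)$. We obtain $|D\B(\theta)\hat\xi|\ge c\ep\ge c\Delta/\delta$.

Finally, $\|\xi\|_2\le C$, and the substitution $z=r^{\nu+1}$ gives
\[
\|\xi'\|_p^p\le C\int_{c\sqrt\ep}^\pi z^{4-p-\frac2p}dz\le C\int_\delta^1r^{m-1-p}dr .
\]
By \eqref{eq:rho}, $\delta\|\xi\|_X\le C\Phi(\Delta)$ and $\delta\|\xi\|_2\le C\Delta^{1/m}$. This proves both inequalities.
\end{proof}

By Theorem~\ref{thm:grad} and \eqref{eq:normal}, the elements of $\Cr$ near $\bg$ are exactly the nearby curves with $\Delta=0$. In the flat-core case these are the $u_y$ with $\delta(y)=0$. For the arc they are $\bg$ itself and, if $\ell=0$, its rotations.

\subsection{The optimal modulus}

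\begin{proof}[Proof of Theorem~\ref{thm:quant}]
By Theorem~\ref{thm:known}, $\bg$ is one of the curves treated above. From \eqref{eq:Qnorm}, Lemma~\ref{lem:dist} and \eqref{eq:normal},
\[
\dist_{W^{2,p}}(\gamma,\Cr)\le CQ^{1/\max\{2,p\}}+C\Phi(\delta^m)\le C\Phi(\Delta).
\]
For optimality, only elements of $\Cr$ near $\bg$ matter, and these were just listed. We also use $\Delta\le CQ_{\bt}(\theta-\bt)$, which follows from \eqref{eq:diff} and $DE(\bt)=0$.

Suppose $p\le2$. Take $0\ne\psi\in C_c^\infty(\Omega)$ with $DG(\bt)\psi=0$. The correction of $\bt+h\psi$ differs from it by $O(h^2)$. It has $\Delta\le Ch^2$, and its distance from $\Cr$ is at least $ch$.

Suppose $p>2$ and $\Phi(t)=t^{1/p}$. Take $s_0\in\Omega$ and $0\ne\psi\in C_c^\infty(-1,1)$. The correction of $\bt+h\psi((\cdot-s_0)/h)$ again differs from it by $O(h^2)$, and it has $\Delta\le Ch$. The curvatures of the nearby elements of $\Cr$ are uniformly Lipschitz near $s_0$. Comparing curvatures on $(s_0-h,s_0+h)$, we see that the distance from $\Cr$ is at least $ch^{1/p}$.

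Suppose finally that the loops $i$ and $i+1$ are in contact and $p\le p_*$. Obtain $x$ from $\bar x$ by subtracting $2\delta$ from $\bar x_{i+1},\dots,\bar x_N$. Then $\delta_i=\delta$ is the only nonzero overlap. Let $\theta^\delta$ be the correction of $u_x$. It satisfies
\begin{equation}\label{eq:example}
\|\theta^\delta-u_x\|_{C^1}\le C\ep=o(\delta),\qquad Q\le C\ep^2=o(\delta^m),\qquad\Delta\asymp\delta^m .
\end{equation}
Let $y$ be near $\bar x$ with $\delta(y)=0$, and choose $j$ maximizing $h:=|x_j-y_j|$. Then $h\ge\delta$. One of $\ep_{j-1},\ep_j$ is zero. On the corresponding half of the $j$-th loop, $u_x$ and $u_y$ are therefore translates by $h$ of the same profile. By the two-sided bound on $U_0''$ and \eqref{eq:rho},
\[
\|u_x'-u_y'\|_p^p\ge ch^p\int_{2h}^{K/4}r^{p(\nu-1)}dr\ge c\,\Phi(h^m)^p\ge c\,\Phi(\delta^m)^p .
\]
Together with \eqref{eq:example}, this shows that $\theta^\delta$ has distance at least $c\,\Phi(\Delta)$ from $\Cr$.
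\end{proof}

\section{Dynamical stability}\label{sec:dyn}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
(i) We may assume that $\mathcal U$ is an open ball about $\bg$ in which \eqref{eq:normal} and Theorem~\ref{thm:grad} hold. By Lemma~\ref{lem:cpt} there is $\eta>0$ such that the conditions $\|\gamma-\bg\|_2\le\eta$ and $\Delta[\gamma]\le\eta$ force $\gamma$ into the ball of half the radius.

Write $\Delta(t)=\Delta[\gamma_t]$. As long as $\gamma_t\in\mathcal U$ and $\Delta(t)>0$,
\[
-\Delta'\ge2a\,g[\gamma_t]\,\|\partial_t\gamma_t\|_2\ge c\,\frac{\Delta}{\Phi(\Delta)}\,\|\partial_t\gamma_t\|_2 .
\]
If $\Delta$ reaches $0$ in $\mathcal U$, the descent is constant from then on. Since $\int_0^b\Phi(t)\,dt/t\le C\Phi(b)$ for small $b$, we get
\begin{equation}\label{eq:length}
\int_{t_1}^{t_2}\|\partial_t\gamma_t\|_2\,dt\le C\Phi(\Delta(t_1))
\end{equation}
for all $t_1<t_2$ up to the exit time from $\mathcal U$. If $\gamma_0$ is close enough to $\bg$, it follows that $\|\gamma_t-\bg\|_2\le\eta$ and $\Delta(t)\le\eta$ up to that time. So the descent never exits.

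By \eqref{eq:length}, $\gamma_t$ converges in $L^2$ to some $\gamma_\infty$, which lies in $\mathcal U$ by the choice of $\eta$. Since $\int_0^\infty g^2dt<\infty$, Theorem~\ref{thm:grad} gives $\Delta(t)\to0\le\Delta[\gamma_\infty]$. By Lemma~\ref{lem:cpt} the convergence is strong. Thus $\Delta[\gamma_\infty]=0$, and $\gamma_\infty$ minimizes $\B$ in $\mathcal U$.

(ii) Along any descent, $g[\gamma_{t_n}]\to0$ for some $t_n\to\infty$. By Lemma~\ref{lem:cpt}, the limit of $\B[\gamma_t]$ is a critical value. By Proposition~\ref{prop:class}(i), there is $b>0$ such that $(\B[\bg]-2b,\B[\bg])$ contains no critical value. Take $\mathcal U=\{\B>\B[\bg]-b\}$. The last claim is the definition of instability.
\end{proof}

For the lower bound in Theorem~\ref{thm:rate}, let $\bg$ have a contact and fix a small $r_0>0$. Let $\gamma^y$ be the curve with angle $u_y$, and put
\[
d[\gamma]:=\min\{\|\gamma-\gamma^y\|_2\mid\delta(y)=0,\ |y-\bar x|\le r_0\}.
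\]

\begin{lemma}\label{lem:slow}
There is $M>0$ such that $\Delta[\gamma]\le Md[\gamma]^m$ for all $\gamma$ near $\bg$ with $Q<c_0\delta^m$.
\end{lemma}

\begin{proof}
Given $y$ as above, choose $j$ such that $h:=y_j-x_j$ has maximal modulus. Then $|h|\ge\delta$. On $[0,3K/4]$ we have $U_{\ep_i}=U_0+O(\ep)$ for all $i$. Hence $u_x=u_y(\cdot+h)+O(\ep)$ on $J:=[\bar x_j-K/2,\bar x_j+K/2]$. Integrating the tangent vectors gives
\[
\gamma-\gamma^y=h\,(\gamma^y)'+\text{const}+O(h^2+\ep+Q^{1/2})\quad\text{on }J .
\]
The $L^2(J)$-distance of $(\gamma^y)'$ from the constants is bounded below, and $\ep+Q^{1/2}=o(\delta)$. For small $r_0$ we thus have $d[\gamma]\ge c\delta$. Now apply \eqref{eq:normal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By Theorem~\ref{thm:dyn}, the descent stays in a small neighborhood of $\bg$. Theorem~\ref{thm:grad} gives $-\Delta'\ge c\Delta^{2-2/\beta}$. The argument for \eqref{eq:length}, with $g_2$ in place of $g$, gives $\|\gamma_t-\gamma_\infty\|_2\le C\Delta(t)^{1/\beta}$. If $\beta=2$, this is exponential decay. If $\beta=m$, we get $\Delta(t)\le Ct^{-m/(m-2)}$. Since $\frac1{m-2}=\frac{p-2}{p+2}$, both upper bounds follow.

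For the lower bound set $F:=\Delta^{1/2}-(2M)^{1/2}d^{m/2}$, and let $\mathcal O$ be the set of curves near $\bg$ with $F<0$. It is open. By \eqref{eq:example} and Lemma~\ref{lem:slow} it contains $\theta^\delta$ for all small $\delta>0$; this construction works for every $p>2$. Hence $\bg\in\overline{\mathcal O}$.

At times when $F>0$, Lemma~\ref{lem:slow} forces $Q\ge c_0\delta^m$, so $g_2\ge c\Delta^{1/2}$. For almost all such times,
\[
-(\Delta^{1/2})'\ge c\|\partial_t\gamma_t\|_2,\qquad|(d^{m/2})'|\le\tfrac m2d^{\frac m2-1}\|\partial_t\gamma_t\|_2 .
\]
As $d$ is small and $m>2$, we get $F'\le0$ there. Consequently, if $\gamma_0\in\mathcal O$, then $d(0)>0$ and $\Delta(t)\le2Md(t)^m$ for all $t$.

Suppose that $0<d(t)<d(0)/2$, and choose $t_1<t$ with $d(t_1)=2d(t)$. By \eqref{eq:descent},
\[
d(t)=d(t_1)-d(t)\le\int_{t_1}^t\|\partial_{t'}\gamma_{t'}\|_2\,dt'\le\big(t\,\Delta(t_1)/a\big)^{1/2}\le Ct^{1/2}d(t)^{m/2}.
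\]
Thus $d(t)\ge\min\{d(0)/2,\,ct^{-1/(m-2)}\}$ whenever $d(t)>0$. By continuity, $d$ never vanishes. Finally, $\gamma_\infty$ is one of the curves $\gamma^y$, so $\|\gamma_t-\gamma_\infty\|_2\ge d(t)$.
\end{proof}

\begin{remark}[The scalar analogue]
Consider $u_t=\lambda(|u_x|^{p-2}u_x)_x+f(u)$ on $(0,1)$ with zero Dirichlet data, where $\lambda>0$, $p>2$ and $f(u)=|u|^{q-2}u(1-|u|^r)$ with $q\ge2$, $r>0$. Let $\varphi$ be a stationary solution that equals $\pm1$ on a subinterval of positive length in each nodal interval. Its stability is mentioned as open in \cite[Section 1]{MYvar}; see \cite{TY,Tak}. Here a comparison principle is available, and the barriers of Fife and McLeod \cite{FM} give Lyapunov stability in $L^\infty$.

Extend $\varphi$ oddly across $0$ and $1$. For small $|z|$, shift its increasing layers by $-z$ and its decreasing layers by $z$. The result $\varphi_z$ solves the stationary equation, and $\partial_z\varphi_z=|\varphi_z'|$. Choose $\mu>0$ with $f'\le-\mu$ near $\pm1$. Put $z(t)=M\eta(1-e^{-\mu t})$ and $u^\pm=\varphi_{\pm z(t)}\pm\eta e^{-\mu t}$. Then, for some $\omega$ between $\varphi_{\pm z}$ and $u^\pm$,
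\[
\pm\big(u^\pm_t-\lambda(|u^\pm_x|^{p-2}u^\pm_x)_x-f(u^\pm)\big)=\eta e^{-\mu t}\big(M\mu|\varphi_{\pm z}'|-\mu-f'(\omega)\big).
\]
This is nonnegative for large $M$ and small $\eta$, because $|\varphi_z'|$ is bounded below where $\varphi_z$ is away from $\pm1$. Since $u^-\le\varphi\le u^+$, comparison gives $\|u(t)-\varphi\|_\infty\le C\eta$ whenever $\|u(0)-\varphi\|_\infty\le\eta$.
\end{remark}

\appendix
\section{Existence of gradient flows}\label{app}

Let $d_0(\gamma,\tilde\gamma):=\|\gamma-\tilde\gamma\|_2$ and $d_1(\gamma,\tilde\gamma):=\|\gamma'-\tilde\gamma'\|_2$. The two flows from the introduction are the gradient flows of $\B$ in $(\Ap,d_i)$. We understand them in the sense of the energy identity
\begin{equation}\label{eq:EDE}
\B[\gamma_0]-\B[\gamma_t]=\frac12\int_0^t\big(|\dot\gamma|^2+|\partial\B|^2\big)\,dt',
\end{equation}
where $|\dot\gamma|$ is the metric speed and $|\partial\B|$ is the local slope \cite{AGS}.

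\begin{proposition}
Let $i=1$ and $p>1$, or let $i=0$ and $p\ge2$. For every $\gamma_0\in\Ap$ there is a locally absolutely continuous curve in $(\Ap,d_i)$ that starts at $\gamma_0$ and satisfies \eqref{eq:EDE} for all $t$. Every such curve is a parabolic descent with $a=\frac12\min\{1,L^{-2}\}$.
\end{proposition}

\begin{proof}
Put $\|\zeta\|_{(1)}:=\|\zeta\|_2$ and $\|\zeta\|_{(0)}:=\|\int_0^{\,\cdot}\zeta\,\n(\theta)\,ds\|_2$. Let $h_i[\gamma]$ be the norm of $D\B(\theta)|_{\Tan}$ with respect to $\|\cdot\|_{(i)}$. Then $h_1=g_2$ and $h_0\ge g_2/L$. Testing with the corrections of $\theta-t\zeta$ shows that $|\partial\B|\ge h_i$. Also $d_0\le Ld_1$. With Lemma~\ref{lem:cpt} for continuity, this proves the last assertion.

For existence we work in $Y:=\{\B\le\B[\gamma_0]\}$, which is compact for $d_i$ and for the $C^1$-metric. Let $\gamma,\tilde\gamma\in Y$ be $C^1$-close, with angles $\theta$ and $\theta+v$. Then $\|v\|_2^2\le Cd_1^2\le Cd_i\|v\|_X$, where for $i=0$ we integrate by parts and use $p\ge2$. By \eqref{eq:proj}, $\hat v=v-\phi_v\in\Tan$ satisfies $\|\phi_v\|_{C^1}\le C\|v\|_2^2$ and $\|\hat v\|_{(i)}\le d_i(1+C\|v\|_X)$. The constants are uniform on $Y$ by compactness. Convexity now gives
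\begin{equation}\label{eq:subgrad}
\B[\gamma]-\B[\tilde\gamma]\le\big(h_i[\gamma]+C(1+h_i[\gamma])\|v\|_X\big)\,d_i(\gamma,\tilde\gamma).
\end{equation}

We draw three conclusions. First, if $\tilde\gamma\to\gamma$ in $d_i$ with $\B[\tilde\gamma]\le\B[\gamma]$, then $\|v\|_X\to0$ by Lemma~\ref{lem:cpt}. Hence $|\partial\B|=h_i$.

Second, suppose that $\gamma_n\to\gamma$ in $(Y,d_i)$ with $h_i[\gamma_n]\le M$. By \eqref{eq:subgrad} and Lemma~\ref{lem:cpt} the convergence is strong. So \eqref{eq:subgrad} holds at $\gamma$ with $M$ in place of $h_i[\gamma]$. Thus the slope is lower semicontinuous.

Third, the global slope on $Y$ is at most $C(1+|\partial\B|)$. By \cite[Theorem 1.2.5]{AGS}, the global slope is a strong upper gradient and the local slope is a weak one. Hence $|\partial\B|$ is a strong upper gradient.

Under these conditions, generalized minimizing movements exist and satisfy \eqref{eq:EDE}, by \cite[Proposition 2.2.3 and Theorem 2.3.3]{AGS}.
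\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} P.-A. Absil and K. Kurdyka, \emph{On the stable equilibrium points of gradient systems}, Systems Control Lett. \textbf{55} (2006), 573--577.

\bibitem{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. \textbf{100} (1991), 18--24.

\bibitem{CP} J. Carr and R. L. Pego, \emph{Metastable patterns in solutions of $u_t=\epsilon^2u_{xx}-f(u)$}, Comm. Pure Appl. Math. \textbf{42} (1989), 523--576.

\bibitem{DPS} A. Dall'Acqua, P. Pozzi, and A. Spener, \emph{The \L ojasiewicz--Simon gradient inequality for open elastic curves}, J. Differential Equations \textbf{261} (2016), 2168--2209.

\bibitem{FM} P. C. Fife and J. B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Rational Mech. Anal. \textbf{65} (1977), 335--361.

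\bibitem{FZ} A. Figalli and Y. R.-Y. Zhang, \emph{Sharp gradient stability for the Sobolev inequality}, Duke Math. J. \textbf{171} (2022), 2407--2459.

\bibitem{LLS} C.-C. Lin, Y.-K. Lue, and H. R. Schwetlick, \emph{The second-order $L^2$-flow of inextensible elastic curves with hinged ends in the plane}, J. Elasticity \textbf{119} (2015), 263--291.

\bibitem{MYrig} T. Miura and K. Yoshizawa, \emph{General rigidity principles for stable and minimal elastic curves}, J. Reine Angew. Math. \textbf{810} (2024), 253--281.

\bibitem{MYpin} T. Miura and K. Yoshizawa, \emph{Pinned planar $p$-elasticae}, Indiana Univ. Math. J. \textbf{73} (2024), 2155--2208.

\bibitem{MYvar} T. Miura and K. Yoshizawa, \emph{Variational stabilization of degenerate $p$-elasticae}, J. Lond. Math. Soc. (2025); arXiv:2310.07451.

\bibitem{MYflat} T. Miura and K. Yoshizawa, \emph{Stability of flat-core pinned $p$-elasticae}, arXiv:2508.10314.

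\bibitem{NP} M. Novaga and P. Pozzi, \emph{A second order gradient flow of $p$-elastic planar networks}, SIAM J. Math. Anal. \textbf{52} (2020), 682--708.

\bibitem{Oel} D. \"Oelz, \emph{On the curve straightening flow of inextensible, open, planar curves}, SeMA J. \textbf{54} (2011), 5--24.

\bibitem{OPW} S. Okabe, P. Pozzi, and G. Wheeler, \emph{A gradient flow for the $p$-elastic energy defined on closed planar curves}, Math. Ann. \textbf{378} (2020), 777--828.

\bibitem{OW} S. Okabe and G. Wheeler, \emph{The $p$-elastic flow for planar closed curves with constant parametrization}, J. Math. Pures Appl. \textbf{173} (2023), 1--42.

\bibitem{OR} F. Otto and M. G. Reznikoff, \emph{Slow motion of gradient flows}, J. Differential Equations \textbf{237} (2007), 372--420.

\bibitem{Poz} M. Pozzetta, \emph{Convergence of elastic flows of curves into manifolds}, Nonlinear Anal. \textbf{214} (2022), 112581.

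\bibitem{Sim} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. \textbf{118} (1983), 525--571.

\bibitem{Tak} S. Takeuchi, \emph{Behavior of solutions near the flat hats of stationary solutions for a degenerate parabolic equation}, SIAM J. Math. Anal. \textbf{31} (2000), 678--692.

\bibitem{TY} S. Takeuchi and Y. Yamada, \emph{Asymptotic properties of a reaction-diffusion equation with degenerate $p$-Laplacian}, Nonlinear Anal. \textbf{42} (2000), 41--61.

\bibitem{Wat} K. Watanabe, \emph{Planar $p$-elastic curves and related generalized complete elliptic integrals}, Kodai Math. J. \textbf{37} (2014), 453--474.

\end{thebibliography}

\end{document}
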